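\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\nobreak\smallskip}
\begin{document}
\title{Regular finite-energy Grammian solutions of the (2+1)-dimensional Gardner equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The binary Darboux transformation gives $N\times N$ Grammian solutions of the (2+1)-dimensional Gardner equation, but does not show whether they are regular or localized. In this paper, eigenfunctions of Pearcey type are used to construct real Grammian solutions which are smooth for all times, decay in every direction and have finite energy. A necessary and sufficient condition for the determinants to stay away from zero is obtained for every $N$, together with closed formulas for the energy and for the linear wave to which the solution scatters. By iterating the transformation, these linear waves are shown to be dense in every Sobolev space.
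\end{abstract}

\head{1. Introduction}
A truncated Painlev\'e expansion~\cite{WTC} expresses a solution of an integrable equation through its singular manifolds, and often leads to a Darboux transformation. With two such manifolds, Zhang, Li, Xu, Zhang and Tian~\cite{Z} obtained the binary Darboux transformation and the $N\times N$ Grammian solutions of the (2+1)-dimensional Gardner equation. The construction is algebraic. It leaves open whether the manifolds meet real space-time, and how the solution behaves at infinity.

Regularity has mostly been studied for line solitons. Ref.~\cite{KW} characterizes the regular solitons of the Kadomtsev--Petviashvili II (KP-II) equation by total nonnegativity. Ref.~\cite{HHLZ} gives a sufficient condition for the modified KP-II equation on a periodic background. These solutions have infinite energy. Regular lumps exist for the opposite sign of the transverse dispersion~\cite{QW}, whereas KP-II has no localized solitary waves~\cite{BS}. The explicit solutions closest to ours are the Airy decay modes of the KP equations~\cite{JT,Na,ZGS}, whose similarity variables degenerate at a finite time. Finite-energy solutions have been studied analytically instead: see Ref.~\cite{KM} for global well-posedness of the modified KP-II equation, and Ref.~\cite{Ch} for large-data scattering of KP-II through a $\db$ problem.

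This paper concerns the (2+1)-dimensional Gardner system~\cite{KD,Ko}
\begin{equation}
u_t-u_{xxx}-6\beta uu_x+\tfrac32\alpha^2u^2u_x-3v_y+3\alpha u_xv=0,\qquad v_x=u_y,\tag{1.1}
\end{equation}
with real constants $\alpha\neq0$ and $\beta$. Exact solutions with functional parameters go back to Ref.~\cite{Ko}. To our knowledge, however, no nonzero real solution of finite energy, regular for all $t\in\RR$, has been published in closed form, either for System~(1.1) or for KP-II.

We will show that the Grammian formula contains a large family of such solutions. Sections 2--4 construct the family. Section 5 reduces its regularity to the invertibility of one matrix-valued harmonic function, with no smallness assumption (Theorem 1). Section 6 computes the scattering state and the energy (Theorem 2). Section 7 proves that the scattering states so obtained are dense (Theorem 3).

\head{2. Lax pairs and Grammian solutions}
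Put $b=\beta/\alpha$. If $(\tilde u,\tilde v)$ solves System~(1.1) with $\beta=0$, then $(\tilde u,\tilde v+2b\tilde u)$, evaluated at $(x+2by+12b^2t,\ y+12bt,\ t)$, solves it with the given $\beta$. This invertible substitution preserves the Sobolev spaces $H^s(\RR^2)$ and the linear equation
\begin{equation}
u_t=u_{xxx}+3\partial_x^{-1}u_{yy}.\tag{2.1}
\end{equation}
We therefore take $\beta=0$ from now on.

Let $\psi^\pm$ be real $N$-component columns solving the Lax pairs of the zero seed,
\begin{equation}
\psi^\pm_y=\pm\psi^\pm_{xx},\qquad \psi^\pm_t=4\psi^\pm_{xxx}.\tag{2.2}
\end{equation}
Let the matrix $\Delta_0$ satisfy
\begin{equation}
\Delta_x=gf^T,\quad \Delta_y=gf_x^T-g_xf^T,\quad
\Delta_t=4(gf_{xx}^T-g_xf_x^T+g_{xx}f^T)\tag{2.3}
\end{equation}
with $(g,f)=(\psi^-_x,\psi^+)$. Set $\Pi=\psi^-(\psi^+)^T$ and $\Delta_1=\Delta_0-\Pi$. Then $\Delta_1$ satisfies Eqns.~(2.3) with $(g,f)=(-\psi^-,\psi_x^+)$. In the notation of Ref.~\cite{Z}, $\Delta_0=\Delta$ and $\Delta_1=-\Omega$, and the Grammian solution is
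\begin{equation}
u=\frac2\alpha\Big(\log\frac{\tau_0}{\tau_1}\Big)_x,\qquad
v=\frac2\alpha\Big(\log\frac{\tau_0}{\tau_1}\Big)_y,\qquad \tau_j=\det\Delta_j.\tag{2.4}
\end{equation}

We recall the standard properties of the binary Darboux transformation~\cite{MS}. If $\Delta$ obeys Eqns.~(2.3), then, wherever $\tau=\det\Delta\ne0$, the functions $U=2(\log\tau)_{xx}$ and $W=2(\log\tau)_{xy}$ solve KP-II,
\begin{equation}
U_t=U_{xxx}+6UU_x+3W_y,\qquad W_x=U_y.\tag{2.5}
\end{equation}
The entries of $f^T\Delta^{-1}$ and of $\Delta^{-1}g$ solve, respectively,
\begin{equation}
a_y=a_{xx}+Ua,\qquad -a_y=a_{xx}+Ua.\tag{2.6}
\end{equation}
Moreover, $\tau_1/\tau_0=1-(\psi^+)^T\Delta_0^{-1}\psi^-$ is the transform of the eigenfunction $1$, so it solves the Lax pair of $U_0$. This yields System~(1.1) for Expressions~(2.4), and the Miura relations
\begin{equation}
U_0=\tfrac\alpha2\big(u_x-v-\tfrac\alpha2u^2\big),\qquad
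U_1=\tfrac\alpha2\big(-u_x-v-\tfrac\alpha2u^2\big).\tag{2.7}
\end{equation}

\head{3. Localized products of eigenfunctions}
Write $l=p+iq$, $d^2l=dp\,dq$ and $\HH=\{q>0\}$. Let $\mathcal S$ consist of the functions holomorphic in $\HH$ and smooth on $\overline\HH$ which, with all their derivatives, decrease faster than every power of $|l|$. An example without zeros is
\[
h_*(l)=\exp\big(-\sqrt{1-il}\,\big).
\]
Our \emph{data} are a column $m$ of $N$ real polynomials and a column $h\in\mathcal S^N$. With
\[
\Theta(k)=xk+yk^2+4tk^3-k^4,
\]
define
\begin{equation}
\psi^+=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{\Theta(k)}m(k)\,dk,\qquad
\psi^-=\re\int_\Gamma e^{-\Theta(l)}h(l)\,dl,\tag{3.1}
\end{equation}
where $\Gamma$ runs along rays from $\infty e^{3\pi i/4}$ to $0$ to $\infty e^{\pi i/4}$. These are smooth real solutions of Eqns.~(2.2) on $\RR^3$. The contours come from the Pearcey kernel~\cite{TW}. We keep only the upper half of its cross-shaped contour, which allows a decaying weight $h$.

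Let $\EE(l)=e^{-2i\im\Theta(l)}$. We claim that, for scalar $m$ and $h$,
\begin{equation}
\int_\HH\EE\,h\,\overline m\,d^2l=\pi\,\psi^+\int_\Gamma e^{-\Theta}h\,dl.\tag{3.2}
\end{equation}
Fix $x,y,t$, and let $Y_n$ $(n=0,1,2,3)$ be the primitive of $e^\Theta m$ vanishing at $i^n\infty$. Then
\[
|Y_n(k)|\le C(1+|k|)^C|e^{\Theta(k)}|\qquad\text{for }|\arg(i^{-n}k)|\le\pi/4 .
\]
Indeed, for large $k$ one can use $z=-\Theta(k)$ as a coordinate and integrate vertically to $\re z\pm i|z|$, with the sign of $\arg z$, and then horizontally to $+\infty$. On this path $\re\Theta$ does not increase.

The contour $\Gamma$ cuts $\HH$ into right, middle and left sectors. Apply Green's formula in them to $Y_n(\bar l)e^{-\Theta(l)}h(l)$ with $n=0,3,2$, respectively. The arcs at infinity contribute nothing, so the boundary integrals add up to $2i$ times the left side of Eqn.~(3.2). For the holomorphic functions $Y_n(l)e^{-\Theta(l)}h(l)$ with $n=0,1,2$, the same sum is zero. Subtract the two sums. The integrals over $\RR$ cancel. On $\Gamma$ only the constant differences of the $Y_n$ occur, and there remains $(Y_3-Y_1)\int_\Gamma e^{-\Theta}h\,dl$. Since $Y_3-Y_1=2\pi i\psi^+$, Eqn.~(3.2) follows.

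For $\varphi$ smooth on $\overline\HH$ and rapidly decreasing with all derivatives, we call
\[
[\varphi]=\frac1\pi\re\int_\HH\EE\varphi\,d^2l
\]
a \emph{wave}. Eqn.~(3.2) gives
\begin{equation}
\Pi=[h\overline m^{\,T}].\tag{3.3}
\end{equation}
Now $\EE$ is a plane wave in $(x,y)$ with frequency $-(\xi,\eta)$, where $(\xi,\eta)=(2q,4pq)$ and $d\xi\,d\eta=8q\,d^2l$. The Plancherel and Hausdorff--Young theorems give, for $2<r<\infty$,
\begin{equation}
\|[\varphi]\|_2^2=\frac14\int_\HH\frac{|\varphi|^2}q\,d^2l,\qquad
\|[\varphi]\|_r^{r'}\le C\int_\HH|\varphi|^{r'}q^{1-r'}d^2l<\infty.\tag{3.4}
\end{equation}
Waves thus have the following properties.

(W1) A wave is bounded and tends to zero as $|x|+|y|+|t|\to\infty$. Use Estimate~(A.1) in $p$ if $|y|+|t|\to\infty$, and the Riemann--Lebesgue lemma in $q$ if $y,t$ stay bounded.

(W2) A wave is bounded in $L^4(\RR^2)$ and tends to zero there as $|t|\to\infty$. This follows from (W1) and the $L^3$ bound.

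(W3) Every derivative of positive order of a wave is a wave bounded in $L^2(\RR^2)$, because differentiation multiplies $\varphi$ by $q$ times a polynomial.

\head{4. Relationship between the determinants and the data}
Put $R=l\,h\overline m^{\,T}$ and
\begin{equation}
\Delta_0=I+\frac1{2\pi}\im J,\qquad J=\int_\HH(\EE-1)R\,\frac{d^2l}q.\tag{4.1}
\end{equation}
The integral converges absolutely. Differentiation in $x,y,t$ multiplies $\EE$ by $-2iq$ times $1$, $\bar l+l$ and $4(\bar l^{\,2}+\bar ll+l^2)$, respectively. By Eqn.~(3.2), $\Delta_0$ therefore satisfies Eqns.~(2.3). The first derivatives of $\Delta_0$ and $\Delta_1$ are waves, and
\begin{equation}
\Delta_{0,x}=-[\,l\,h\overline m^{\,T}],\qquad \Delta_{1,x}=-[\,\bar l\,h\overline m^{\,T}].\tag{4.2}
\end{equation}

To describe $\Delta_j$ at infinity, we introduce the \emph{symbol}
\begin{equation}
M(l)=I+\re G(l),\qquad G(l)=\int_\infty^l k\,h(k)\,m(k)^T\,dk,\qquad l\in\overline\HH.\tag{4.3}
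\end{equation}
The entries of $G$ belong to $\mathcal S$. For $\delta>0$, the cubic equation $\Theta'(k)=i\delta$ has no real root. Letting $\delta\to\infty$ shows that it has exactly one root $k_\delta\in\HH$. Define
\[
k_*(x,y,t)=\lim_{\delta\downarrow0}k_\delta .
\]
If $\Theta'$ has a root in $\HH$, or a real root at which $\Theta''>0$, that root is $k_*$.

For fixed $q\ge0$, the function $R=(p+iq)h(p+iq)m(p-iq)^T$ is holomorphic and rapidly decreasing in $\im p>0$. Hence $\int_\RR R\,dp=0$, and $J=\int_0^\infty K\,dq/q$. We compare this with $J_0=\int_0^\infty K_0\,dq/q$, where
\[
K(q)=\int_\RR\EE R\,dp,\qquad K_0(q)=\int_\RR e^{-2iq\Theta'(p)}G'(p)\,dp .
\]
Note that $\im\Theta(p+iq)=q\Theta'(p)+4q^3(p-t)$ and that $R=G'$ on $\RR$. With $\Lambda=1+|y|+|t|$, we have
\begin{equation}
\begin{gathered}
|K|+|K_0|\le C\min\{q\Lambda,(q\Lambda)^{-1/3}\},\\
|K-K_0|\le C(q+q^3\Lambda)\quad(q\le1).
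\end{gathered}\tag{4.4}
\end{equation}
The bound $q\Lambda$ follows by subtracting from each exponential its value at $p=0$, and the bound $(q\Lambda)^{-1/3}$ is Estimate~(A.1). Extra powers of $1+q$ are absorbed by the decay of $R$.

In particular, $J$ is bounded on $\RR^3$. If $\Lambda\to\infty$, the substitution $q=s/\Lambda$ and dominated convergence give $J-J_0\to0$. If $\Lambda$ stays bounded and $|x|\to\infty$, both $J$ and $J_0$ tend to zero by the Riemann--Lebesgue lemma.

To evaluate $J_0$, insert the factor $e^{-2\delta q}$ and use Frullani's integral with $\int G'\,dp=0$. Integration by parts and the residue theorem give
\[
J_0=-\lim_{\delta\downarrow0}\int_\RR G'\log(\delta+i\Theta')\,dp
=\lim_{\delta\downarrow0}\int_\RR\frac{G\,\Theta''}{\Theta'-i\delta}\,dp=2\pi i\,G(k_*).
\]
Since $\Pi$ is a wave, both $\Delta_0$ and $\Delta_1$ are bounded on $\RR^3$, and
\begin{equation}
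\Delta_j(x,y,t)-M\big(k_*(x,y,t)\big)\longrightarrow0\qquad\text{as }|x|+|y|+|t|\to\infty.\tag{4.5}
\end{equation}

\head{5. Regularity criterion}
We first note that
\begin{equation}
\begin{aligned}
\tfrac\alpha2u&=\tr(\Delta_1^{-1}\Pi_x)-\tr(\Delta_0^{-1}\Pi\,\Delta_1^{-1}\Delta_{0,x}),\\
\tfrac12U_j&=\tr(\Delta_j^{-1}\Delta_{j,xx})-\tr\big((\Delta_j^{-1}\Delta_{j,x})^2\big),
\end{aligned}\tag{5.1}
\end{equation}
and similarly for $v$ and $W_j$. Every term contains either a differentiated wave or two waves, and differentiation preserves this property. So, on any time interval where the inverses involved are bounded, these functions and all their derivatives are bounded in $L^2(\RR^2)$. On such an interval, multiplying Eqn.~(2.5) by $U_j$ and integrating shows that $\|U_j\|_2$ is constant.

Let $\Delta$ be either of the $\Delta_j$, and suppose that $\tau=\det\Delta$ satisfies
\begin{equation}
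\inf_{x,y}|\tau(x,y,t_0)|>0\qquad\text{for some }t_0.\tag{5.2}
\end{equation}
We show that $\tau>0$ on $\RR^3$.

\emph{No zero comes in from infinity.} Take $t=t_0$, $x=-2py$ and $y\to+\infty$, with $p\in\RR$ fixed. Then $\Theta'$ has a real root tending to $p$ at which $\Theta''>0$, so $k_*\to p$. By Eqn.~(4.5), $\det M(p)\ne0$. Hence $|\det M|$ is bounded away from zero outside a compact subset of $\HH$.

Fix $T>|t_0|$. If $|t|\le T$ and $k_*$ lies in that compact set, the real and imaginary parts of $\Theta'(k_*)=0$ bound $x$ and $y$. Thus there are $c,L>0$ such that
\[
|\tau|\ge c\qquad\text{for }\max(|x|,|y|)\ge L,\ |t|\le T .
\]

\emph{No zero appears in the square.} Consider the largest interval in $(-T,T)$, containing $t_0$, on which $\tau$ has no zero. It is open, and $\|U\|_2$ is constant on it. Let $a$ be an entry of $f^T\Delta^{-1}$. Then $a$ and $a_x$ are bounded on the boundary of $[-L,L]^2$, uniformly for $|t|\le T$. With $\|\cdot\|$ the norm of $L^2(-L,L)$ in $x$, Eqn.~(2.6) gives
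\[
\frac d{dy}\|a\|^2\le C-2\|a_x\|^2+2\|U\|\,\|a\|\big(C+\sqrt{2L}\,\|a_x\|\big)
\le C'+C'\|U\|^2\|a\|^2 .
\]
Since $\int\|U\|^2dy\le\|U\|_2^2$, Gronwall's inequality bounds $\|a\|$ uniformly in $|y|\le L$ and $t$. Starting from $y=L$, we bound the entries of $\Delta^{-1}g$ in the same way. The identity
\[
(\Delta^{-1})_x=-(\Delta^{-1}g)(f^T\Delta^{-1})
\]
and the Cauchy--Schwarz inequality now bound $\Delta^{-1}$ on the square, uniformly in $t$. So $\tau$ has no zero at the ends of the interval, which must be all of $(-T,T)$. Thus $\tau\neq0$ on $\RR^3$. Its sign is positive, because $k_*\to\infty$ and $\tau\to1$ as $x\to\infty$.

\emph{Condition (5.2) forces $\det M>0$.} Given $l_0\in\HH$ and $t$, there are real $x,y$ with $\Theta'(l_0)=0$. Letting $t\to\infty$ in Eqn.~(4.5), we find that Condition~(5.2) implies $\det M(l_0)\ge0$.

To exclude equality, we may assume that the entries of $m$ are linearly independent. Indeed, if $m=Zm'$ with a real rectangular matrix $Z$, the data $(m',Z^Th)$ give the same determinants. For a real polynomial $P\ne0$, the functional $h_0\mapsto\re\int_\infty^{l_0}kh_0P\,dk$ is nonzero on $\mathcal S$. To see this, test it on complex multiples of $h_*e^{i\lambda k}$, $\lambda\ge0$, and use uniqueness of the Laplace transform along the vertical ray from $l_0$.

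It follows that a finite-dimensional family of perturbations of $h$ moves $M(l_0)$ in all directions of $\RR^{N\times N}$. If $M(l_0)$ were singular, an arbitrarily small perturbation would make its determinant negative. But Condition~(5.2) survives small perturbations in this family, since $\Delta-I$ is real-linear in $h$ and bounded for each $h$. This is a contradiction.

Conversely, suppose that $\det M$ has no zero in $\overline\HH$. Then it is bounded below by a positive constant, and Eqn.~(4.5) gives Condition~(5.2) for both $\tau_j$ at large $t_0$. So both are positive on $\RR^3$, and Eqn.~(4.5) bounds them away from zero there. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{For any $N$ and any data $(m,h)$, the following are equivalent:}

(a) \emph{$\det M$ has no zero in $\overline\HH$;}

(b) \emph{at one time, one of $\tau_0,\tau_1$ is bounded away from zero on $\RR^2$;}

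(c) \emph{both $\tau_0$ and $\tau_1$ lie between two positive constants on $\RR^3$.}

\noindent\emph{In this case Expressions~(2.4), (3.1) and (4.1) give a real smooth solution on $\RR^3$. The functions $u,v$ are bounded in every $H^s(\RR^2)$, uniformly in $t$, and tend to zero with all derivatives as $|x|+|y|+|t|\to\infty$.}
\medskip

We call such data \emph{regular}. Except in the borderline case $\min_\RR\det M=0$, the proof shows that non-regular data give zeros of $\tau_j$ at every time. By Eqns.~(2.7), the pair $(u,v)$ cannot be smooth at these zeros.

\head{6. Long-time behavior and conserved quantities}
For regular data, define the \emph{profile}
\begin{equation}
F(l)=\overline{m(l)}^{\,T}M(l)^{-1}h(l).\tag{6.1}
\end{equation}
We need the following form of the stationary phase principle. If $\rho$ is real, bounded and continuous on $\overline\HH$, and $\int|\varphi|^2d^2l/q<\infty$, then
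\begin{equation}
\big\|\rho(k_*)[\varphi]-[\rho\varphi]\big\|_2\to0\qquad\text{as }|t|\to\infty.\tag{6.2}
\end{equation}
Given $\varepsilon>0$, Eqn.~(3.4) lets us replace $\varphi$ by a finite sum of functions $\varphi_n\in C_c^\infty(O_n)$, where the $O_n\subset\HH$ are disjoint open sets on which $\rho$ is within $\varepsilon$ of constants $\rho_n$.

If $k_*\notin O_n$, all three roots $k_j$ of $\Theta'$ stay away from the support of $\varphi_n$. On that support,
\[
|\nabla\im\Theta|=4\prod_j|l-k_j|\ge c\prod_j(1+|k_j|)\ge c'(1+|x|+|y|+|t|).
\]
Integration by parts shows that the $L^2$ norm of $[\varphi_n]$ on $\{k_*\notin O_n\}$ tends to zero. Both terms in Eqn.~(6.2) therefore differ from $\sum\rho_n[\varphi_n]$ by $O(\varepsilon)+o(1)$, which proves it.

By (W2), the second terms in Eqns.~(5.1) tend to zero in $L^2$. In the first terms we use Eqns.~(3.3), (4.2), (4.5) and (6.2), obtaining
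\begin{equation}
u-\tfrac2\alpha[F]_x\to0,\qquad U_0+2[lF]_x\to0,\qquad U_1+2[\bar lF]_x\to0\tag{6.3}
\end{equation}
in $L^2$ as $|t|\to\infty$. By interpolation, the convergence holds in every $H^s$.

The norm $\|u\|_2$ is conserved, since $v_x=u_y$ makes the integrals of $uv_y$ and $uu_xv$ vanish. So Eqns.~(3.4) and (6.3) determine $\|u\|_2$ and $\|U_j\|_2$. Furthermore, $M$ is harmonic with $\partial_lM=\frac12lhm^T$, whence
\[
\nabla^2\log\det M=-4\tr\big(M^{-1}\partial_lM\,M^{-1}\partial_{\bar l}M\big)=-|lF|^2 .
\]
Green's formula then gives
\begin{equation}
\|U_j\|_2^2=4\int_\HH q\,|lF|^2\,d^2l=-4\int_\RR\log\det M(p)\,dp.\tag{6.4}
\end{equation}
The first equality has the form of the nonlinear Plancherel identity in Ref.~\cite{Ch}. Combining Eqns.~(6.4) and (2.7), we reach the next result.

\medskip\noindent\textbf{Theorem 2.} \emph{For regular data, $u-\frac2\alpha[F]_x\to0$ in every $H^s(\RR^2)$ as $t\to\pm\infty$, where $[F]_x$ solves Eqn.~(2.1). At every time,}
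\begin{gather*}
\iint u^2\,dx\,dy=\frac4{\alpha^2}\int_\HH q\,|F|^2\,d^2l,\\
\iint\Big(u_x^2+\big(v+\tfrac\alpha2u^2\big)^2\Big)dx\,dy=-\frac{16}{\alpha^2}\int_\RR\log\det M(p)\,dp .
\end{gather*}

\head{7. Iteration of the Darboux transformation and density}
Fix $n\ge2$, and let $X$ be the real Hilbert space of functions $F$ with $(1+|l|)^nF\in L^2(\HH)$. The translation $y\to y+y_0$ replaces $(m,h)$ by $(e^{y_0l^2}m,e^{-y_0l^2}h)$ in Eqns.~(4.3) and (6.1). Let $\GG(y_0)$ be the set of profiles of regular data translated in this way, and let
\[
\GG=\{F\in X:\ \operatorname{dist}(F,\GG(y_0))\to0\text{ as }y_0\to+\infty\}.
\]
This set is closed and contains $0$. We will show that $\GG=X$.

In defining $\GG(y_0)$ we may allow $h$ to be merely holomorphic, continuous on $\overline\HH$ and rapidly decreasing. Indeed, $h(l+i\delta)$ then lies in $\mathcal S^N$, and as $\delta\downarrow0$ its symbol converges uniformly and its profile converges in $X$.

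\emph{One more Darboux step.} Let $F\in\GG(y_0)$ have translated data $(m,h)$. With $\db=\partial_{\bar l}$, consider solutions in $\HH$, continuous on $\overline\HH$, of
\begin{equation}
\db\mu=-\tfrac12\bar l\,\overline F\,\bar\mu,\qquad \db\nu=-\tfrac12\bar l\,F\,\bar\nu.\tag{7.1}
\end{equation}
We require that $\mu$ be real on $\RR$, that $e^{-y_0l^2}\mu$ grow at most polynomially, and that $e^{y_0l^2}\nu$ decrease rapidly. The entries of $m^TM^{-1}$ are examples of $\mu$, and those of $M^{-1}h$ are examples of $\nu$.

Since $\db(l\nu\mu)$ is real, the form $\re(l\nu\mu\,dl)$ is closed. Let $\omega(\nu,\mu)$ be its primitive vanishing at infinity, and set
\begin{gather*}
a_1=\omega(M^{-1}h,\mu),\qquad a_2^T=\omega(\nu,m^TM^{-1}),\\
m_0=\mu+m^Ta_1,\qquad h_0=\nu+a_2^Th .
\end{gather*}
Eqns.~(7.1) give $\db m_0=\db h_0=0$. By reflection, $e^{-y_0l^2}m_0$ is a real polynomial, while $e^{y_0l^2}h_0$ decreases rapidly. So we may append $(m_0,\sigma h_0)$, $\sigma\in\RR$, to the data. Comparing differentials, we find that the new symbol is
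\[
\begin{pmatrix}M&Ma_1\\ \sigma a_2^TM&1+\sigma\omega(\nu,\mu)+\sigma a_2^TMa_1\end{pmatrix}.
\]
Its Schur complement is $1+\sigma\omega(\nu,\mu)$. When this is positive, the new data are regular and their profile is
\begin{equation}
F+\frac{\sigma\,\bar\mu\,\nu}{1+\sigma\omega(\nu,\mu)}.\tag{7.2}
\end{equation}
This is the Moutard transformation of generalized analytic functions. Its composition and inversion rules, and its use in a spectral variable, are due to Grinevich and Novikov~\cite{GN}.

\emph{Directions tangent to $\GG$.} Let $\theta=xl+yl^2+4tl^3$ and $E=e^{-2i\im\theta}$, with $x,y,t$ now regarded as parameters. For $F\in X$, put
\[
A_1=-\tfrac12\bar l\,\overline F,\qquad A_2=-\tfrac12\bar l\,F\,\overline{h_*}/h_*\qquad\text{on }\HH.
\]
Extend $A_1$ by $A_1(\bar l)=\overline{A_1(l)}$, and $A_2$ by zero. Both lie in $L^2\cap L^{4/3}(\mathbb C)$. With $\chi(A)$ as in the Appendix, define
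\[
\chi_1=\chi(A_1E),\qquad\chi_2=\chi(A_2\overline E),\qquad V_\theta(F)=h_*E\,\overline{\chi_1}\,\chi_2 .
\]
The map $V_\theta:X\to X$ is continuous.

There are real polynomials $P$ with only real roots, depending on $y_0$, such that $Q=e^{y_0l^2}P\to e^\theta$ locally uniformly as $y_0\to+\infty$. This follows from the Laguerre--P\'olya limits, as $j\to\infty$,
\begin{gather*}
(1-\kappa l)^je^{j\kappa l+j\kappa^2l^2/2}\to e^{4tl^3}\qquad(j\kappa^3=-12t),\\
(1+c_1l/j)^j(1-c_2l^2/j)^j\to e^{c_1l-c_2l^2}\qquad(c_2\ge0).
\end{gather*}
Choose $\delta(y_0)>0$ so small that $Q_1=e^{y_0l^2}P(l+i\delta)$ also tends to $e^\theta$. Since the roots of $P$ are real, $|Q/Q_1|\le1$ on $\overline\HH$.

Now let $F\in\GG$, and choose $F'\in\GG(y_0)$ tending to $F$, with coefficients $A_1',A_2'$. Then
\[
\mu=Q\,\chi\big(A_1'\overline Q/Q\big),\qquad \nu=(h_*/Q_1)\,\chi\big(A_2'Q_1/\overline{Q_1}\big)
\]
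solve Eqns.~(7.1) for $F'$ and meet the requirements stated there. Here $\mu$ is real on $\RR$ by the reflection symmetry and the uniqueness of $\chi$.

By dominated convergence and the continuity of $\chi$, we have $\bar\mu\nu\to V_\theta(F)$ in $X$, and $l\nu\mu$ converges in $L^4(\HH)$ with every polynomial weight. By Morrey's inequality, $\omega(\nu,\mu)$ converges uniformly to a function $\omega$ bounded in terms of $\|F\|_X$. Expression~(7.2) shows that $F+\sigma V_\theta(F)/(1+\sigma\omega)\in\GG$ for small $|\sigma|$. Composing finitely many steps, we obtain points
\begin{equation}
F+\sigma V+o(\sigma)\in\GG\quad(\sigma\to0)\qquad\text{for every }V\in\operatorname{span}_\RR\{V_\theta(F)\}_\theta.\tag{7.3}
\end{equation}

\emph{This span is dense for every $F\in X$.} We use a large stationary phase, an idea taken from Bukhgeim~\cite{Bu}. If the span is not dense, there is $\gamma\ne0$, square integrable on $\HH$ with every polynomial weight, such that
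\[
\re\int_\HH\gamma E\,\overline{\chi_1}\,\chi_2\,d^2l=0\qquad\text{for all }x,y,t.
\]
Extend $\gamma$ by zero. With $\CC$ the Cauchy transform, put
\[
B_1=\CC(A_1E),\quad B_2=\CC(A_2\overline E),\quad B_3=\CC(\bar\gamma\overline E),\quad B_4=\CC(\gamma E).
\]
The functions $D_j=\chi_j-1$ satisfy $D_1=B_1+\CC(A_1E\overline{D_1})$ and $D_2=B_2+\CC(A_2\overline E\,\overline{D_2})$, and $\|D_j\|_4\le C\|B_j\|_4$ by Estimate~(A.3). Expand $\overline{\chi_1}\chi_2$, substitute these relations in the terms linear in $D_j$, and move $\CC$ onto $\bar\gamma\overline E$ or $\gamma E$. H\"older's inequality yields
\begin{equation}
\Big|\re\int\gamma E\,(1+\overline{B_1}+B_2)\,d^2l\Big|\le C\sum_{j=1}^4\|B_j\|_{L^4(\mathbb C)}^2.\tag{7.4}
\end{equation}
Write $E=e^{-i(\xi x+\eta y+\varpi(\zeta)t)}$, where $\zeta=(\xi,\eta)$ and $\varpi=3\eta^2/\xi-\xi^3$. For $\varphi\in C_c^\infty(\HH)$, we test Inequality~(7.4) in $x,y$ against $w=\re\int E\varphi\,d^2l$ and let $t\to+\infty$.

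The term $1$ contributes $\frac{\pi^2}4\re\int\gamma\bar\varphi\,d^2l/q$, independently of $t$. The terms $\overline{B_1}$ and $B_2$ give integrals over $(l,l')$ with phase
\[
t\,\big(\varpi(\zeta-\zeta')-\varpi(\zeta)+\varpi(\zeta')\big)
\]
and with $t$-independent amplitudes bounded by $C|\gamma(l)A_j(l')|/|l-l'|$. These amplitudes are integrable by the Hardy--Littlewood--Sobolev inequality. The phase is $t$ times a nonconstant rational function, whose gradient is nonzero almost everywhere. Both integrals therefore tend to zero by the Riemann--Lebesgue lemma.

For the right side, $\det\nabla^2\varpi=-36$ gives $|w|\le C/t$, and integration by parts gives $|w|\le Cy^{-2}$ for $|y|\ge Ct$. Thus $\int\sup_x|w|\,dy\le C$, and Estimate~(A.4) implies
\begin{equation}
\iint|w|\,\|\CC(AE^{\pm1})\|_{L^4(\mathbb C)}^2\,dx\,dy\le C\|A\|_2^2.\tag{7.5}
\end{equation}
We claim that the left side tends to zero. By Inequality~(7.5) itself, it suffices to take $A\in C_c^\infty(\mathbb C\setminus\RR)$.

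For fixed $l$, the Hausdorff--Young theorem bounds $\CC(AE^{\pm1})(l)$ in $L^3\cap L^4(dx\,dy)$ by $C/(1+|l|)$. This function also tends to zero uniformly in $x,y$, by the same dispersive bound and the density of smooth amplitudes in $L^1$. By interpolation and dominated convergence, $\CC(AE^{\pm1})\to0$ in $L^4(dx\,dy\,d^2l)$. Since $\|w\|_2$ is constant, the Cauchy--Schwarz inequality proves the claim.

Hence $\re\int\gamma\bar\varphi\,d^2l/q=0$ for all $\varphi$, which contradicts $\gamma\ne0$.

\emph{End of the argument.} Let $F_*\in X$. Ekeland's principle~\cite{Ek} provides $F\in\GG$ such that
\[
\|F'-F_*\|\ge\|F-F_*\|-\tfrac12\|F'-F\|\qquad\text{for all }F'\in\GG.
\]
If $d=\|F-F_*\|>0$, choose $V$ in Relation~(7.3) with $\|V-(F_*-F)\|\le d/4$. For $\sigma\downarrow0$, the left side is at most $d-\frac34\sigma d+o(\sigma)$, and the right side is at least $d-\frac58\sigma d+o(\sigma)$. This is impossible, so $\GG=X$.

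By Plancherel's theorem, $F\mapsto[F]_x|_{t=0}$ maps $X$ continuously onto a dense subspace of real $H^s(\RR^2)$ when $n\ge2s+2$. The flow of Eqn.~(2.1) is isometric in $H^s$. Together with Theorem 2, this gives our last result.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $s\ge0$ and $\varepsilon>0$, and let $u_{\rm lin}$ be any real solution of Eqn.~(2.1) with values in $H^s(\RR^2)$. There are $N$, regular data and $y_0$ such that the Grammian solution $u$ satisfies}
\[
\|u(\cdot,\cdot+y_0,t)-u_{\rm lin}(\cdot,\cdot,t)\|_{H^s}<\varepsilon\qquad\text{\emph{for all sufficiently large }}|t|.
\]

As an example, take $N=1$, $m=1$ and $h=c\,(2h_*+lh_*')$ with real $c\ne0$. Then
\[
u=-\frac2\alpha\Big\{\log\Big(1-\frac{\psi^-\psi^+}{\Delta_0}\Big)\Big\}_x,\qquad
M=1+c\re(l^2h_*),\qquad F=\frac hM .
\]
By the maximum principle, the data are regular exactly when $1+cp^2\re h_*(p)>0$ for all real $p$. Since $|p^2h_*(p)|\le p^2e^{-\sqrt{|p|/2}}\le1024e^{-4}<19$, this holds in particular for $|c|\le1/19$. The solution is nonzero by Theorem 2.

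\head{8. Conclusions}
We have shown that the zero-seed Grammian formula of Ref.~\cite{Z} contains global finite-energy solutions of every order. The symbol $M$ decides whether their determinants stay away from zero, and it gives their energies and scattering states. These states are dense in every Sobolev space; density of the initial data is not claimed. For $\alpha=0$ and $\beta\ne0$, System~(1.1) is KP-II, and Eqns.~(6.3) and (6.4) give the corresponding results for its solutions $U_0/\beta$. Whether borderline data with $\min_\RR\det M=0$ give smooth solutions is not decided here.

\head{Appendix: Estimates for oscillatory integrals and the $\db$ equation}
Let $P$ be a real polynomial of degree at most three, and let $\lambda$ be the largest modulus of its nonconstant coefficients. Van der Corput's lemma~\cite{St}, applied on unit intervals, gives
\begin{equation}
\Big|\int_\RR e^{iP}\varphi\,dp\Big|\le C\lambda^{-1/3},\tag{A.1}
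\end{equation}
with $C$ controlled by finitely many Schwartz seminorms of $\varphi$.

Let $\CC A(l)=\frac1\pi\int A(l')\,d^2l'/(l-l')$. Theorem 1.1 of Ref.~\cite{NRT} and the Sobolev embeddings give the following. For $A\in L^2(\mathbb C)$ and $\varphi\in L^{4/3}(\mathbb C)$, the equation $\db z-A\bar z=\varphi$ has a unique solution $z\in L^4$, and
\begin{equation}
\|z\|_4\le C(\|A\|_2)\,\|\varphi\|_{4/3}.\tag{A.2}
\end{equation}
So for $A\in L^2\cap L^{4/3}$ there is a unique $\chi=\chi(A)\in1+L^4$ with $\db\chi=A\bar\chi$, and it depends continuously on $A$. It is bounded and continuous if $A$ is bounded and rapidly decreasing. Applying Estimate~(A.2) to $z=\chi-1-\CC A$ gives
\begin{equation}
\|\chi(A)-1\|_4\le C(\|A\|_2)\,\|\CC A\|_4.\tag{A.3}
\end{equation}

Following the similarity principle~\cite{Ve}, put $z=\CC(A\bar\chi/\chi)$, with the quotient taken as zero where $\chi=0$. Then $\|z\|_4+\|\nabla z\|_2\le C\|A\|_{L^2\cap L^{4/3}}$. Trudinger's inequality bounds $e^{\pm z}-1$ in each $L^r$, $4\le r<\infty$, in terms of this norm. The function $e^{-z}\chi-1$ is entire and lies in $L^2+L^4$, so $\chi=e^z$. By interpolation, $A\mapsto\chi(A)-1$ is continuous, and bounded on bounded sets, from $L^2\cap L^{4/3}$ to each such $L^r$.

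Finally, the embedding $\dot H^{1/4}(\RR)\subset L^4(\RR)$, used in both variables, gives $\|B\|_4\le C\|\,|\partial_p|^{1/4}|\partial_q|^{1/4}B\|_2$. The integral $\int_\RR|ab|^{1/2}(a^2+b^2)^{-1}db$ is finite and independent of $a\neq0$. Plancherel's theorem therefore yields, for $A\in L^2\cap L^{4/3}$,
\begin{equation}
\int_\RR\big\|\CC(Ae^{\pm2iqx})\big\|_4^2\,dx\le C\|A\|_2^2.\tag{A.4}
\end{equation}

\end{document}
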